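\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbf{A}}
\def\J{\mathcal{J}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\Ls{\mathbf{L}_{\sigma}}
\def\LS{\mathbf{L}_{S}}
\def\sh{\hat{\sigma}}
\def\Sh{\hat{S}}
\def\eps{\varepsilon}

\begin{document}

\title{A Short Proof of the Eigenvalue Estimate for the Linear Time-Varying Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farrell and Strohmer showed that, for a time-varying channel with
exponentially decaying spreading function, the eigenvalues of the
correlation matrix are close to lattice samples of the twisted
autocorrelation of the transfer function. We give a short proof of a stronger
estimate. It holds for all orthonormal transmission signals, has explicit
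constants, and gains a factor that tends to zero with the delay and Doppler
spreads. For Weyl-Heisenberg signals it pairs the eigenvalues one-to-one with
the samples at the occupied lattice points. The estimate of the mutual
information follows from this pairing.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A time-invariant channel is diagonalized by the Fourier transform, and so its
capacity can be read off from its transfer function. A time-varying channel
$\Ls$ has no such fixed eigenbasis. Farrell and Strohmer~\cite{FS} established
an approximate substitute. Suppose that the spreading function satisfies
\begin{equation}\label{decay}
|\sh(\omega,x)|\le Ce^{-\beta|\omega|-\alpha|x|}.
\end{equation}
Let $\A$ be the effective channel matrix and let $S$ be the Weyl symbol of
$\Ls^*\Ls$. Their main theorem states that for each eigenvalue of $\A^*\A$
there are integers $k,l$ with
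\begin{multline}\label{FSbound}
\Big|\lambda_j(\A^*\A)-S\Big(\rho\frac{\beta}{\alpha}k,
\rho\frac{\alpha}{\beta}l\Big)\Big|\\
=\O\Big(e^{-\frac{\rho}{2}(\alpha+\beta)}+\frac{1}{(\alpha\beta D)^2}\Big).
\end{multline}
Here $\rho>1$ and $0<D<1$ are parameters of their signal construction, and the
implied constant depends on $C$. Our aim is to reach this result by a more
direct route.

\subsection{Contributions}

Put $\Gamma=16C^2/(\alpha\beta)^2$. We shall see that the eigenvalues and the
samples are all bounded by $\Gamma$. This alone proves~\eqref{FSbound} as it is
worded, with the bound $32C^2/(\alpha\beta)^2$. That argument does not explain
why eigenvalues should resemble samples, which calls for an error that is small
\emph{compared with} $\Gamma$. We therefore prove the following two
refinements.

For arbitrary orthonormal signals, the setting in which~\eqref{FSbound} is
stated, the error is also at most $10\rho\Gamma(1/\alpha+1/\beta)$. For
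Weyl-Heisenberg signals, the setting in which it is proved in~\cite{FS}, a bound
of the same form holds with each occupied lattice point used exactly once. From
the second refinement we derive the mutual information estimate of~\cite{FS}.

\subsection{Remarks on the proof strategy}

The proof in~\cite{FS} bounds ambiguity and Wigner functions, deduces decay of
the entries of $\A^*\A$, applies Gershgorin's theorem, and then estimates the
diagonal. We estimate no matrix entries. The operator $\Ls^*\Ls$ is a
superposition of time-frequency shifts, and $S$ is the same superposition of
plane waves. It is enough to compare one shift with one plane wave and to
integrate. For each of the two refinements this takes one short lemma.

\subsection{Connections to prior work}

That shifted pulses are approximate eigenfunctions of an underspread operator
goes back to Kozek~\cite{Koz}. Matz and Hlawatsch~\cite{MH} developed a symbol
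calculus with errors measured by moments of the spreading function, and we
measure errors in the same way. Jung~\cite{Jung} estimated the eigenfunction
defect of a single pulse directly. Lemma~\ref{shift} below does this for all
linear combinations of the pulses at once, which is what controls eigenvalues.
Related approximate diagonalizations appear in~\cite{DSBS,Gro09}, and asymptotic
Szeg\H{o} theorems for these channels in~\cite{JungSz,Ham}.

Our tools are classical. The Gaussian smoothing in Lemma~\ref{average} is the
wave packet proof of the sharp G{\aa}rding inequality~\cite{CF}, and
\eqref{bessel} is the usual Bessel bound for Gabor systems
\cite[Ch.~6]{Gro01}. The comparison with prolate spheroidal wave functions in
Section~\ref{s:mutual} follows the plan of~\cite{FS}. No result of~\cite{FS} is
used.

Section~\ref{s:model} fixes the model, Section~\ref{s:eigen} proves the
eigenvalue estimate, and Section~\ref{s:mutual} treats mutual information.

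\subsection{Mathematical tools and notation}

Let $T_uf(t)=f(t-u)$, $M_\xi f(t)=e^{2\pi i\xi t}f(t)$ and
$\hat f(\xi)=\int f(t)e^{-2\pi i\xi t}dt$. For $\zeta=(\omega,x)$ and
$z=(u,\xi)$ put $\zeta\cdot z=\omega u+x\xi$ and
\begin{align*}
U_\zeta&=e^{-\pi ix\omega}T_{-x}M_\omega=M_{\omega/2}T_{-x}M_{\omega/2},\\
V_z&=M_\xi T_u .
\end{align*}
These operators are unitary on $L^2(\R)$, and substitution shows that
\begin{equation}\label{comm}
U_\zeta V_z=e^{2\pi i\zeta\cdot z}\,V_zU_\zeta .
\end{equation}

We use two textbook facts. The first is Moyal's identity \cite[Ch.~3]{Gro01}:
for $f_1,f_2,g_1,g_2\in L^2(\R)$,
\begin{equation}\label{moyal}
\int\langle f_1,V_zg_1\rangle\overline{\langle f_2,V_zg_2\rangle}\,dz
=\langle f_1,f_2\rangle\overline{\langle g_1,g_2\rangle}.
\end{equation}
The second consists of the inequalities of Weyl and Lidskii
\cite[Ch.~III]{Bha}. If $X,Y$ are Hermitian matrices, with eigenvalues in
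non-increasing order, then
\begin{align}
\max_j|\lambda_j(X)-\lambda_j(Y)|&\le\|X-Y\|,\label{weyl}\\
\sum_j|\lambda_j(X)-\lambda_j(Y)|&\le\|X-Y\|_{\rm tr},\label{lidskii}
\end{align}
where $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm tr}$ is the trace
norm.

\section{Channel Model and Signal Model}\label{s:model}

The channel and its symbol are
\begin{equation}\label{super}
\Ls=\int\sh(\zeta)U_\zeta\,d\zeta,\quad
\sigma(z)=\int\sh(\zeta)e^{2\pi i\zeta\cdot z}d\zeta,
\end{equation}
and we assume~\eqref{decay} throughout. Since
$U_{\zeta'}^*U_{\zeta+\zeta'}=e^{\pi i(\omega'x-\omega x')}U_\zeta$, we have
$\Ls^*\Ls=\LS$ with
\begin{equation}\label{twist}
\Sh(\zeta)=\int\overline{\sh(\zeta')}\,\sh(\zeta+\zeta')\,
e^{\pi i(\omega'x-\omega x')}d\zeta'.
\end{equation}
This $S$ is the twisted product $\overline\sigma\sharp\sigma$ of~\cite{FS}. It
is continuous, and it is real because $\Sh(-\zeta)=\overline{\Sh(\zeta)}$.

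We sample $S$ on a lattice $\Lambda=a\Z\times b\Z$ with $a,b>0$ and
$ab=\rho^2\ge1$. Set
\[
\mu=\int(a|\omega|+b|x|)\,|\Sh(\zeta)|\,d\zeta,\qquad
\tau=\frac a\beta+\frac b\alpha .
\]
By~\eqref{twist}, $\int|\Sh|\le(\int|\sh|)^2$ and
$\int|\omega\Sh|\le2\int|\sh|\int|\omega\sh|$, and likewise with $x$ in place of
$\omega$. Integrating~\eqref{decay} gives
\begin{equation}\label{moments}
\int|\Sh|\le\Gamma,\qquad \mu\le2\Gamma\tau .
\end{equation}
Only these two consequences of~\eqref{decay} are needed.

The transmitter uses orthonormal signals $\phi_1,\dots,\phi_N$, which define an
isometry $\Phi c=\sum_ic_i\phi_i$ from $\C^N$ into $L^2(\R)$. The receiver uses
a tight frame $\{\gamma_m\}$ with frame bound $1$. The effective channel is
$\A_{mi}=\langle\Ls\phi_i,\gamma_m\rangle$. Frame coefficients preserve inner
products, so
\begin{equation}\label{gram}
\A^*\A=\Phi^*\Ls^*\Ls\Phi=\Phi^*\LS\Phi .
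\end{equation}

\section{Eigenvalue Estimates for Time-Varying Channels}\label{s:eigen}

\subsection{Weyl-Heisenberg signals}

For a function $h$ and $r>0$ write
\[
[h]_r=\operatorname*{ess\,sup}_t\sum_{n\in\Z}|h(t-rn)|,\quad
B_{a,b}(h)^2=\frac{[h]_a[h]_{1/b}}{b}.
\]
We call $\psi$ a \emph{window} if $\{V_z\psi\}_{z\in\Lambda}$ is orthonormal and
\[
\kappa=2\pi\max\Big\{\frac{B_{a,b}(t\psi(t))}{a},\;
\frac{B_{b,a}(\xi\hat\psi(\xi))}{b}\Big\}<\infty .
\]
The constant $\kappa$ is finite if $\psi$ is a Schwartz function, and also if
$\psi$ and $\hat\psi$ decay exponentially, as they do for the pulse used
in~\cite{FS}. It does not change when $\psi$ and $\Lambda$ are dilated together.

\subsection{Eigenvalue estimates}

\begin{theorem}[Eigenvalue estimate]\label{main}
Assume~\eqref{decay}, and let $\lambda_1\ge\dots\ge\lambda_N$ be the
eigenvalues of $\A^*\A$.
\begin{enumerate}
\item[(i)] For any orthonormal signals and each $j$, there is $z\in\Lambda$
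with
\[
|\lambda_j-S(z)|\le2\Gamma\min\{1,5\tau\}.
\]
\item[(ii)] Let the signals be $\{V_z\psi\}_{z\in\J}$, where $\psi$ is a window
and $\J\subset\Lambda$ is finite. List $\J$ as $z_1,\dots,z_N$ so that
$S(z_1)\ge\dots\ge S(z_N)$. Then for all $j$,
\[
|\lambda_j-S(z_j)|\le2\Gamma\min\{1,\kappa\tau\}.
\]
\end{enumerate}
\end{theorem}

{\em Remark 1:} Take $a=\rho\beta/\alpha$ and $b=\rho\alpha/\beta$. Since
$D<1$, we have $2\Gamma\le32C^2/(\alpha\beta D)^2$. Thus~\eqref{FSbound}
follows for all values of the parameters, and its exponential term is not
needed. On this lattice $\tau=\rho(1/\alpha+1/\beta)$. The choice
$a=\rho\sqrt{\beta/\alpha}$, $b=\rho\sqrt{\alpha/\beta}$ gives the smallest
value, $\tau=2\rho/\sqrt{\alpha\beta}$.

Part (i) rests on the fact that the output energy of any unit signal is nearly
an average of $S$.

\begin{lemma}\label{average}
If $\|f\|=1$, then $|\langle\LS f,f\rangle-S(z)|\le5\mu$ for some
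$z\in\Lambda$.
\end{lemma}

\begin{IEEEproof}
Let $s=a/b$ and $g(t)=(2/s)^{1/4}e^{-\pi t^2/s}$. A Gaussian integral gives
$\langle U_\zeta g,g\rangle=e^{-r(\zeta)}$ with
$r(\zeta)=\frac\pi2(s\omega^2+x^2/s)$. Put $p(z)=|\langle f,V_zg\rangle|^2$.
By~\eqref{comm},
$\langle U_\zeta f,V_zU_\zeta g\rangle
=e^{2\pi i\zeta\cdot z}\langle f,V_zg\rangle$, so~\eqref{moyal} yields
\[
\int e^{2\pi i\zeta\cdot z}p(z)\,dz=e^{-r(\zeta)}\langle U_\zeta f,f\rangle .
\]
The case $\zeta=0$ shows that $p$ is a probability density. Now integrate
against $\Sh$. Since $ab\ge1$, we have
$1-e^{-r}\le\sqrt r\le\sqrt{\pi/2}\,(a|\omega|+b|x|)$, and hence
\[
\Big|\langle\LS f,f\rangle-\int Sp\Big|
\le\int|\Sh|\,(1-e^{-r})\le\sqrt{\pi/2}\;\mu .
\]
By the intermediate value theorem, $\int Sp=S(z_0)$ for some $z_0\in\R^2$.
Choose $z\in\Lambda$ within $a/2$ of $z_0$ in time and within $b/2$ in
frequency. Then
\[
|S(z_0)-S(z)|\le2\pi\int|\Sh(\zeta)|\,|\zeta\cdot(z_0-z)|\,d\zeta\le\pi\mu .
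\]
Finally, $\sqrt{\pi/2}+\pi<5$.
\end{IEEEproof}

Part (ii) rests on the fact that a small shift acts on Weyl-Heisenberg signals
nearly as a diagonal matrix.

\begin{lemma}\label{shift}
Let $\psi$ be a window, $\Phi c=\sum_{z\in\J}c_zV_z\psi$ and
$E_\zeta=\operatorname{diag}(e^{2\pi i\zeta\cdot z})_{z\in\J}$. Then
\[
\|U_\zeta\Phi-\Phi E_\zeta\|\le\kappa\,(a|\omega|+b|x|).
\]
\end{lemma}

\begin{IEEEproof}
For any $h$ and any finitely supported $c$,
\begin{equation}\label{bessel}
\Big\|\sum_{z\in\Lambda}c_zV_zh\Big\|\le B_{a,b}(h)\,\|c\|.
\end{equation}
Indeed, the sum equals $\sum_km_k(t)h(t-ak)$, where
$m_k(t)=\sum_lc_{(ak,bl)}e^{2\pi iblt}$ has period $1/b$. By Cauchy-Schwarz its
squared modulus is at most $[h]_a\sum_k|m_k(t)|^2|h(t-ak)|$. Periodization and
Parseval's identity bound the integral of the $k$th term of this last sum by
$b^{-1}[h]_{1/b}\sum_l|c_{(ak,bl)}|^2$. This proves~\eqref{bessel}.

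By~\eqref{comm},
\[
(U_\zeta\Phi-\Phi E_\zeta)c=\sum_{z\in\J}c_ze^{2\pi i\zeta\cdot z}V_zh,
\quad h=U_\zeta\psi-\psi .
\]
If $\zeta=(\omega,0)$, then $|h(t)|\le2\pi|\omega|\,|t\psi(t)|$, and the claim
follows from~\eqref{bessel}. If $\zeta=(0,x)$, then
$|\hat h(\xi)|\le2\pi|x|\,|\xi\hat\psi(\xi)|$. The Fourier transform of
$V_{(ak,bl)}h$ is a unimodular multiple of $V_{(bl,-ak)}\hat h$, so the claim
follows from~\eqref{bessel} with $a$ and $b$ exchanged.

In general $U_\zeta=U_{(\omega/2,0)}U_{(0,x)}U_{(\omega/2,0)}$, and $E_\zeta$
factors in the same way. All factors are unitary, so the three errors add, by
the identity
\[
UU'\Phi-\Phi EE'=U(U'\Phi-\Phi E')+(U\Phi-\Phi E)E'.
\]
Their sum is at most $\kappa(a|\omega|+b|x|)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
By~\eqref{super} and~\eqref{moments}, $\|\LS\|\le\Gamma$ and $|S|\le\Gamma$.
With~\eqref{gram} this gives $|\lambda_j-S(z)|\le2\Gamma$ for all $j$ and $z$.
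As $\mu\le2\Gamma\tau$, it remains to prove the bounds $5\mu$ in (i) and
$\kappa\mu$ in (ii).

(i) Let $v$ be a unit eigenvector of $\A^*\A$ for $\lambda_j$, and let
$f=\Phi v$. Then $\|f\|=1$ and $\lambda_j=\langle\LS f,f\rangle$, so
Lemma~\ref{average} applies.

(ii) Let $\Delta=\int\Sh(\zeta)E_\zeta\,d\zeta
=\operatorname{diag}(S(z))_{z\in\J}$. Since $\Phi^*\Phi=I$,
\[
\A^*\A-\Delta=\Phi^*\int\Sh(\zeta)\,(U_\zeta\Phi-\Phi E_\zeta)\,d\zeta .
\]
Lemma~\ref{shift} gives $\|\A^*\A-\Delta\|\le\kappa\mu$, and~\eqref{weyl}
finishes the proof.
\end{IEEEproof}

{\em Remark 2:} One might read~\eqref{FSbound} as a bound that is uniform over
channels with $\int|\sh|=1$. That reading is false, so the dependence on $C$ is
necessary. Let $\alpha=\beta$, $a=b=\rho$ and
$\sh(\zeta)=\alpha^2e^{-\pi\alpha^2|\zeta|^2}$. Then $\int|\sh|=1$, and
\eqref{decay} holds with $C=e^{1/(2\pi)}\alpha^2$. From~\eqref{twist},
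\[
\Sh(\zeta)=\frac{\alpha^2}{2}e^{-\pi q|\zeta|^2},\qquad
q=\frac{\alpha^2}{2}+\frac1{8\alpha^2}.
\]
Hence $S(z)=S(0)e^{-\pi|z|^2/q}$ with $S(0)=\alpha^2/(2q)$. The single signal
$g(t)=2^{1/4}e^{-\pi t^2}$ gives $\lambda_1=S(0)/(1+1/(2q))$, while every sample
other than $S(0)$ is at most $S(0)e^{-\pi\rho^2/q}$. As $\alpha\to\infty$, the
distance from $\lambda_1$ to the nearest sample is therefore asymptotic to
$(\alpha\beta)^{-1}$, which is not $\O((\alpha\beta)^{-2})$. Shifting $\sigma$
and $g$ by the same lattice point moves the example into any sufficiently large
time-frequency rectangle.

\section{From Eigenvalues to Mutual Information}\label{s:mutual}

Let the input $X$ be a standard complex Gaussian vector in $\C^N$. Let the
output $Y$ consist of the frame coefficients of $\Ls\Phi X$ plus white Gaussian
noise of variance $\eta^2$. By the frame expansion, $Y$ determines the
projection of the received signal onto the range of $\Ls\Phi$, and the rest of
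the received signal is independent noise. We thus have a finite-dimensional
Gaussian channel, and
\begin{equation}\label{info}
\I(X;Y)=\sum_j\log\big(1+\lambda_j(\A^*\A)/\eta^2\big).
\end{equation}

For $0<\eps<1$, let $L^2(T,W,\eps)$ be the set of functions that have at most a
fraction $\eps^2$ of their energy outside the time interval $[0,T]$, and at
most the same fraction outside the band $[-W,W]$. Let
$d=\lfloor2TW\rfloor+1$, and let $P_0$ be the projection onto the first $d$
prolate spheroidal wave functions for these intervals. Landau and Pollak
\cite[Thm.~12]{LP} proved that
\begin{equation}\label{LP}
\|f-P_0f\|\le7\eps\|f\|\quad\text{for } f\in L^2(T,W,\eps).
\end{equation}

Windows exist for every $\rho>1$, by the classical construction of~\cite{DGM}.
Since $1/b<a$, there is a smooth $\psi$ supported in an interval of length $a$
with $\sum_n|\psi(t-n/b)|^2=b$. Its translates by $a\Z$ do not overlap, and its
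modulates by $b\Z$ are orthonormal by periodization.

\begin{theorem}[Mutual information estimate]\label{mi}
Let the $N\le d$ orthonormal signals lie in $L^2(T,W,\eps)$. Let $\psi$ be a
window, let $\J\subset\Lambda$ with $|\J|\le d$, and let $n$ be the number of
$z\in\J$ with $V_z\psi\in L^2(T,W,\eps)$. Put $S^+=\max\{S,0\}$ and
\begin{align*}
\theta(m)&=14\eps+1-(1-49\eps^2)\,m/d,\\
\Theta&=\theta(N)+\theta(n)+(|\J|-n)/d .
\end{align*}
Then
\begin{multline*}
\Big|\I(X;Y)-\sum_{z\in\J}\log\Big(1+\frac{S^+(z)}{\eta^2}\Big)\Big|\\
\le d\log\Big(1+\frac{2\Gamma\min\{1,\kappa\tau\}+\Theta\|\Ls\|^2}{\eta^2}\Big).
\end{multline*}
\end{theorem}

{\em Remark 3:} To recover the mutual information theorem of~\cite{FS}, use the
lattice of Remark~1 and the points $(ak,bl)$ with $0\le k\le T/a-1$ and
$|l|\le W/b-1/2$. (The range $W/b$ is the one used in the proof there.) Then
$|\J|\le d$. The signal $V_z\psi$ lies in $L^2(T,W,\eps)$ once $z$ is a fixed
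distance inside $[0,T]\times[-W,W]$. Hence, for fixed $\psi$, $\Lambda$ and
$\eps$, both $n/d$ and $|\J|/d$ equal $\rho^{-2}+\O(1/T+1/W)$. For
$N=(1-\delta)d$ and $\eps\le2/7$ we obtain
\begin{multline*}
\Theta\le(28\eps+\delta)+\Big(14\eps+1-\frac{1-49\eps^2}{\rho^2}\Big)\\
+\O(1/T+1/W).
\end{multline*}
Theorem~\ref{main}(i), applied to single signals, gives
$\|\Ls\|^2\le\|S\|_\infty+2\Gamma\min\{1,5\tau\}$. Subadditivity of
$\log(1+\cdot)$ now produces the three error terms of~\cite{FS}, with
$\O(1/T+1/W)$ in place of their boundary terms. Moreover, $\Theta$ is bounded by
an absolute constant. So for all $T$, $W$ and $\eps$ our bound is at most
$d\log(1+\O(\Gamma)/\eta^2)$, which is already within the first of those three
terms.

\begin{lemma}\label{proj}
If $P$ is the projection onto the span of $m\le d$ orthonormal functions in
$L^2(T,W,\eps)$, then $\|P-P_0\|_{\rm tr}\le d\,\theta(m)$.
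\end{lemma}

\begin{IEEEproof}
Call the functions $f_i$, and write $f\otimes g=\langle\cdot,g\rangle f$. Then
$P-P_0PP_0$ equals
\[
\sum_i\big[(f_i-P_0f_i)\otimes f_i+P_0f_i\otimes(f_i-P_0f_i)\big],
\]
which has trace norm at most $14\eps m$ by~\eqref{LP}. The operator
$P_0-P_0PP_0$ is positive semidefinite, and its trace is
$d-\sum_i\|P_0f_i\|^2\le d-(1-49\eps^2)m$. Add the two bounds.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{mi}]
Let $P=\Phi\Phi^*$, and let $Q$ be the projection onto the span of
$\{V_z\psi\}_{z\in\J}$. Apply Lemma~\ref{proj} to the $N$ signals and to the $n$
localized pulses. Each remaining pulse adds at most $1$ to the trace norm, so
$\|P-Q\|_{\rm tr}\le d\,\Theta$.

Let $p_j$ and $q_j$, $1\le j\le d$, be the largest eigenvalues of $\Ls P\Ls^*$
and $\Ls Q\Ls^*$. Padded with zeros, these are the eigenvalues of the
correlation matrices of the two signal sets. Let $s_j$ be the values $S^+(z)$,
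$z\in\J$, in non-increasing order and also padded with zeros.
By~\eqref{lidskii},
\[
\sum_j|p_j-q_j|\le d\,\Theta\|\Ls\|^2 .
\]
By Theorem~\ref{main}(ii) and $q_j\ge0$,
\[
|q_j-s_j|\le2\Gamma\min\{1,\kappa\tau\}.
\]
The function $F(t)=\log(1+t/\eta^2)$ is increasing and concave, and
$|F(t)-F(t')|\le F(|t-t'|)$ for $t,t'\ge0$. Therefore
\[
\Big|\sum_jF(p_j)-\sum_jF(s_j)\Big|
\le d\,F\Big(\frac1d\sum_j|p_j-s_j|\Big).
\]
The theorem follows from~\eqref{info} and the two preceding bounds.
\end{IEEEproof}

\end{document}
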